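\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\optoff}{\mathrm{OPT}_{\mathrm{off}}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{Stationary Prophet Inequalities for Subadditive Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the stationary prophet inequality problem, perishable goods and impatient buyers arrive by Poisson processes, and a seller competes with a prophet who knows the future. Patel and Wajc (SODA'24) treated additive and submodular buyers whose constraints admit contention resolution schemes. They asked about subadditive buyers, and about posted prices.

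We show that with $n$ goods, arbitrary subadditive buyers and arbitrary downward-closed constraints, anonymous item prices earn an $\Omega(1/\log\log n)$ fraction of the prophet's reward. This matches the best bound known for item prices in the classic problem, where the supply is fixed. When the perishing rates are within a constant factor of each other, we obtain a constant ratio.

Our pricing argument also applies to markets whose supply arrives in independent random shipments. For these markets we prove that \emph{no online policy is constant-competitive}. Thus the constant-factor prophet inequality of Correa and Cristi (STOC'23) for subadditive buyers does not extend to uncertain supply in general.
\end{abstract}

\section{Introduction}

A seller who parts with an item today gives up whatever it might have fetched tomorrow. When buyers want bundles, this cost depends both on who arrives later and on what else the seller will have in stock by then.

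Classic prophet inequalities address only the first source of uncertainty. The seller holds $m$ known items, buyers with independent random valuations arrive one at a time, and the benchmark is the best allocation in hindsight. For XOS buyers, item prices earn half of this benchmark~\cite{FGL}. For subadditive buyers, that is, for all buyers without complementarities, D\"utting, Kesselheim and Lucier~\cite{DKL} gave $\Omega(1/\log\log m)$-competitive item prices. Correa and Cristi~\cite{CC} then proved that general policies achieve a constant ratio, recently improved to $1/4$~\cite{KMRS}.

The \emph{stationary prophet inequality} problem (SPI)~\cite{KSSW,Collina,AS} adds the second source: items arrive and perish at random over an infinite horizon. For unit-demand buyers, a sequence of works~\cite{Collina,KSSW,PW,AAPS} culminated in the optimal ratio of $1/2$~\cite{ANNS}. Cohen~\cite{Cohen} obtains the same ratio for XOS buyers in a related market, in which stock is bought from sellers and never perishes.

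Patel and Wajc~\cite{PW} initiated the study of combinatorial buyers in SPI. For additive and submodular valuations, their ratio against an ex-ante relaxation is proportional to the best balance ratio of a contention resolution scheme for the buyers' constraints. They also show that no policy can beat the balance ratio against this relaxation. For general downward-closed constraints the balance ratio can be arbitrarily small, so a different benchmark is needed. They close by asking whether subadditive valuations can be handled, and whether posted prices suffice for combinatorial buyers. This paper addresses both questions.

\subsection{Results}

Our main result covers all subadditive buyers, and is measured against the prophet itself.

\begin{thm}\label{thm:main}
SPI with $n$ goods and subadditive buyers, each subject to an arbitrary downward-closed constraint, admits an $\Omega(1/\log\log n)$-competitive mechanism that posts anonymous item prices.
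\end{thm}

The ratio does not depend on the rates, the values or the constraints. The prices change with time and with the arrival and perishing of items. They never react to a buyer's bid, so the mechanism is incentive compatible. The dependence on $n$ disappears if the goods perish on few time scales and we allow policies other than pricing.

\begin{thm}\label{thm:scales}
If all perishing rates lie in $K$ intervals of the form $[\mu/2,\mu]$, then SPI with subadditive buyers admits an $\Omega(1/K)$-competitive policy.
\end{thm}

Theorem~\ref{thm:main} is derived from a finite-horizon result that only needs the supply to be independent \emph{over time}. A basic example is a \emph{shipment market}: the classic problem, except that in each round the seller receives a random set of new items, independently of the other rounds. Here a super-constant loss is unavoidable.

\begin{thm}\label{thm:ship}
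In shipment markets with $m$ potential items:
\begin{enumerate}
\item Anonymous item prices are $\Omega(1/\log\log m)$-competitive for subadditive buyers, and constant-competitive for XOS buyers.
\item For every $\eps>0$ there is an instance with subadditive buyers on which no online policy is $\eps$-competitive.
\end{enumerate}
\end{thm}

With known supply, XOS and subadditive buyers differ by only a constant factor. Theorem~\ref{thm:ship} shows that uncertain supply separates them by an unbounded one.

We neither prove nor rule out a constant ratio for SPI with arbitrarily many time scales, since our hard instance has several goods arriving together. Also, our prices come from a linear program of exponential size, and we make no claim of computational efficiency.

\subsection{Technical Overview}

We replace the ex-ante relaxation by a configuration LP that \emph{adapts to the supply}. Its requests may depend on the supply seen so far. Its capacity constraints hold for every realization of the supply, and in expectation only over the buyers. As in information-relaxation duality~\cite{BSS}, the dual solutions are martingales, here one price process per item.

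The main difficulty is that this LP does not obviously bound the prophet. The prophet can sell each item when its dual price peaks, and the expected peak of a nonnegative martingale may be arbitrarily larger than its mean. We therefore evaluate the prices on two noise-correlated copies of the supply. A subadditive buyer can take each item from the copy in which it is cheaper, a splitting familiar from~\cite{FFGL,CC}. Only the peak of the \emph{minimum} of the two prices then matters. Our key lemma (Lemma~\ref{lem:max}) bounds this peak by a constant times the mean. It follows that the LP is within a constant factor of the prophet.

To turn the LP into prices, we use the telescoping argument of~\cite{DKL}, which we show remains valid for martingale prices. The prophet's knowledge of perishing times is handled by Li's recent theorem on spread measures~\cite{Li}.

For the impossibility result, we show that a constant-competitive policy lets every buyer's bundle be covered by what that buyer receives in a constant number of runs. We hide later requests behind the random labels of nested shipments. A layered induction, in the spirit of the lower bound for balanced allocations~\cite{ABKU}, then finds items that are more and more likely to be sold already in the runs of such a cover. Eventually a probability would exceed one.

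\section{Preliminaries}

\subsection{Problem statement}

\underline{\textbf{SPI.}} Items of good $i\in[n]$ arrive by a Poisson process of rate $\lambda_i>0$. Each perishes after an independent exponential time of rate $\mu_i>0$. There are finitely many buyer types, and type $j$ arrives by a Poisson process of rate $\gamma_j$. It has a downward-closed family of feasible sets of goods, and a valuation $f_j:2^{[n]}\to\mathbb{R}_{\ge0}$ with $f_j(\emptyset)=0$ that is \emph{subadditive}: $f_j(A\cup B)\le f_j(A)+f_j(B)$. On a buyer's arrival, the seller hands over one available item of each good in some feasible set $S$, and gains $f_j(S)$.

Replacing $f_j(S)$ by the largest value of a feasible subset of $S$ preserves subadditivity. So we assume that valuations are monotone and that all sets are feasible. The market starts empty. Let $\OPT[0,H]$ be the best reward in hindsight up to time $H$, and let $\optoff:=\limsup_{H\to\infty}\E\,\OPT[0,H]/H$. A policy is $\alpha$-competitive if its long-run average reward is at least $\alpha\cdot\optoff$.

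\medskip\noindent
\underline{\textbf{Finite markets.}} A \emph{finite market} has a finite set $\calU$ of potential items and $T$ rounds. In round $s$ the seller observes a \emph{signal} $\omega_s$, and then a buyer arrives with a monotone subadditive valuation $v_s$ on $2^{\calU}$, where $v_s(\emptyset)=0$. All signals and valuations are independent, with known, finitely supported distributions. The \emph{stock} $L_s\subseteq\calU$ is a known function of $\omega_{\le s}$. The seller may give the buyer any items of $L_s$ that were not sold earlier. The market has \emph{demand size} $d$ if, for every valuation, every set has a subset of size at most $d$ with the same value.

For a sequence of sets $M=(M_s)_s$, let $\OPT(M)$ be the maximum of $\sum_s v_s(S_s)$ over disjoint sets $S_s\subseteq M_s$. For fixed valuations, $\OPT$ is monotone and subadditive in $M$. The prophet earns $\E\,\OPT(L)$. In a \emph{shipment market}, $\omega_s$ is a subset of a set $\calU_s$, the sets $\calU_s$ are disjoint, and $L_s=\omega_1\cup\dots\cup\omega_s$.

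\paragraph{Notation.} For a vector $p$ we write $p(S)=\sum_{u\in S}p_u$. A \emph{price function} $p$ assigns each item $u$ a nonnegative number $p_u$ depending on $\omega=(\omega_1,\dots,\omega_T)$. Its value in round $s$ is the vector $p^s:=\E[p\mid\omega_{\le s}]$. To \emph{post} $p$ is to offer the unsold stock in round $s$ at prices $p^s$. Each buyer then takes a utility-maximizing bundle, with ties broken by any fixed rule. A valuation is XOS if it is a maximum of nonnegative additive functions.

\subsection{Further background}

We use the classic subadditive prophet inequality in the following form.

\begin{thm}[{\cite[Theorem 1.1]{KMRS}}]\label{thm:classic}
Consider a fixed set of items, and buyers with independent, finitely supported, monotone subadditive valuations $v_s$. Let $R_s$ be random bundles with $\sum_s\Pr[u\in R_s]\le1$ for every item $u$. Then some online policy has expected welfare at least $\frac15\sum_s\E\,v_s(R_s)$.
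\end{thm}

We also need a consequence of Li's theorem~\cite{Li}. Appendix~\ref{app:spread} gives Li's argument in the form we use.

\begin{lem}\label{lem:spread}
Let $X\subseteq\calU$ contain each $u$ independently with probability $q_u\in(0,1)$. Let $\alpha$ be a positive integer, and let $Y\subseteq\calU$ be a random set with $\Pr[U\subseteq Y]\le\prod_{u\in U}(\alpha q_u)$ for all $U$. Then $\E F(Y)\le4\alpha\cdot\E F(X)$ for every nonnegative monotone subadditive $F$.
\end{lem}

\subsection{The adaptive linear program}

\begin{Def}
A \emph{plan} draws, in each round $s$, a \emph{request} $R_s\subseteq L_s$ with $|R_s|\le d$. It uses fresh randomness and a distribution that depends only on $\omega_{\le s}$ and $v_s$. Put $x_{s,u}:=\Pr[u\in R_s\mid\omega]$, which is a function of $\omega_{\le s}$. The plan has \emph{capacity} $c$ if
\begin{equation}\label{eq:cap}
\sum_s x_{s,u}\le c\qquad\text{for every item $u$ and every realization $\omega$.}
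\end{equation}
We denote by $\LP(c)$ the maximum of $\sum_s\E\,v_s(R_s)$ over plans of capacity $c$.
\end{Def}

This is a finite linear program in the request probabilities. Dropping each request with probability $1/2$ shows that $\LP(1/2)\ge\LP(1)/2$.

\begin{lem}\label{lem:dual}
For a price function $p$, let $U_s(p):=\max_{S\subseteq L_s}\big(v_s(S)-p^s(S)\big)$. Then
\[
\LP(c)=\min_p\Big\{c\cdot\E\,p(\calU)+\sum_s\E\,U_s(p)\Big\}.
\]
\end{lem}
\begin{proof}
Give constraint \eqref{eq:cap} the multiplier $\Pr[\omega]\cdot p_u(\omega)$. As $x_{s,u}$ depends only on $\omega_{\le s}$, we have $\E[p_ux_{s,u}]=\E[p^s_ux_{s,u}]$. So the Lagrangian is $c\,\E\,p(\calU)+\sum_s\E[v_s(R_s)-p^s(R_s)]$. Prices are nonnegative, so $U_s(p)$ is attained by a set of size at most $d$. Maximizing over all plans and applying LP duality proves the lemma.
\end{proof}

\section{The Adaptive LP Versus the Prophet}\label{sec:prophet}

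In this section we compare $\LP(1)$ with the prophet. Let $\omega'$ be a \emph{noisy copy} of $\omega$: independently for each $s$, with probability $1/2$ we copy $\omega'_s=\omega_s$, and otherwise we draw $\omega'_s$ afresh. Let $L'$ be the stock under $\omega'$, and let $L\cap L':=(L_s\cap L'_s)_s$.

\begin{thm}\label{thm:lp}
In every finite market, $\E\,\OPT(L\cap L')\le34\cdot\LP(1)$.
\end{thm}

The proof rests on the following maximal inequality. It is false without the noise.

\begin{lem}\label{lem:max}
Let $f\ge0$ be a function of the signals, and let $a_s:=\E[f(\omega)\mid\omega_{\le s}]$ and $b_s:=\E[f(\omega')\mid\omega'_{\le s}]$. Then
\[
\E\max_s\min(a_s,b_s)\ \le\ \E\max_s\sqrt{a_sb_s}\ \le\ 34\cdot\E f .
\]
\end{lem}
\begin{proof}
Assume $\E f>0$, and let $g_s:=\sqrt{a_sb_s}$ and $m_s:=\max_{r\le s}g_r$. We use a potential of the kind found in proofs of Davis's inequality~\cite{Burk}. We claim that
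\[
m_s+g_s^2/m_s+32g_s
\]
is a supermartingale in the joint filtration of $\omega$ and $\omega'$. This suffices, because the potential dominates $m_s$ and starts at $34\,\E f$.

Condition on the first $s$ rounds, and write $g=g_s$ and $m=m_s$. If $g=0$ then the potential never changes again, so assume $g>0$. Then $g_{s+1}=gZW$, where $Z:=\sqrt{a_{s+1}/a_s}$ is a function of $\omega_{s+1}$ and $W:=\sqrt{b_{s+1}/b_s}$ is a function of $\omega'_{s+1}$. Note that $\E Z^2=\E W^2=1$. Let $\sigma^2$ and $\tau^2$ be the variances of $Z$ and $W$, and put $V:=\sigma^2+\tau^2$.

\emph{Drift.} The two signals are independent unless one is copied from the other. So Cauchy--Schwarz gives $\mathrm{Cov}(Z,W)\le\sigma\tau/2\le V/4$. Also, $\E Z\cdot\E W=\sqrt{(1-\sigma^2)(1-\tau^2)}\le1-V/2$. Hence
\begin{equation}\label{eq:drift}
\E\,g_{s+1}\le g-gV/4 .
\end{equation}

\emph{Fluctuation.} Let $\psi(x):=\min(x^2,2|x|)$ and $t^2:=(Z-1)^2+(W-1)^2$, with $t\ge0$. Then $|ZW-1|\le\sqrt2\,t+t^2/2$. If $t\le1$, then $(ZW-1)^2\le(\sqrt2+\frac12)^2t^2\le4t^2$. If $t\ge1$, then $2|ZW-1|\le(2\sqrt2+1)t^2\le4t^2$. Since $0\le\E Z\le1$, we have $\E(Z-1)^2=2-2\,\E Z\le2\sigma^2$, and likewise for $W$. Therefore
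\begin{equation}\label{eq:fluct}
\E\,\psi(ZW-1)\le8V .
\end{equation}

Now $m_{s+1}+g_{s+1}^2/m_{s+1}=\phi(g_{s+1})$, where $\phi(x):=m+x^2/m$ for $x\le m$ and $\phi(x):=2x$ for $x\ge m$. The derivative $\phi'$ takes values in $[0,2]$ and is Lipschitz with constant $2/m\le2/g$. So
\[
\phi(x)\le\phi(g)+\phi'(g)(x-g)+g\cdot\psi(x/g-1).
\]
By \eqref{eq:drift} and \eqref{eq:fluct}, $\E\,\phi(g_{s+1})\le\phi(g)+8gV$. Adding $32$ times \eqref{eq:drift} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Let $p$ be a minimizer in Lemma~\ref{lem:dual} for $c=1$. Write $p^s,U_s$ for the prices and utilities under $\omega$, and $p'^s,U'_s$ for those under $\omega'$. Let the sets $S_s$ attain $\OPT(L\cap L')$. Split $S_s$ into the items with $p^s_u\le p'^s_u$ and the rest. The first part lies in $L_s$ and the second in $L'_s$, so by subadditivity
\[
v_s(S_s)\le U_s+U'_s+\sum_{u\in S_s}\min(p^s_u,p'^s_u).
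\]
The sets $S_s$ are disjoint, and $U'_s$ is distributed as $U_s$. Summing over $s$ and applying Lemma~\ref{lem:max} to each $p_u$, we get
\[
\E\,\OPT(L\cap L')\le2\sum_s\E\,U_s+34\,\E\,p(\calU)\le34\cdot\LP(1).\qedhere
\]
\end{proof}

\section{Posted Prices for Finite Markets}\label{sec:prices}

In this section we convert the adaptive LP into prices, following the outline of~\cite{DKL}. Let $\kappa(d):=2+\lceil\log_2\log_2(2d)\rceil$.

\begin{thm}\label{thm:finite}
In every finite market of demand size $d$, posting some price function yields expected welfare at least $\E\,\OPT(L\cap L')/(68\,\kappa(d))$. For XOS buyers, $68\,\kappa(d)$ can be replaced by $136$.
\end{thm}

Suppose that some price function $\zeta$ is posted. Let $D_s$ be the set of items sold before round $s$, and let $D$ be the set of items ever sold. Fix a plan $(R_s)$ of capacity $c$, which is used only in the analysis. The buyer of round $s$ could take $R_s\setminus D_s$, so the buyers' expected total utility is at least
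\begin{equation}\label{eq:util}
\sum_s\E\big[v_s(R_s\setminus D_s)-\zeta^s(R_s)\big].
\end{equation}

\begin{lem}\label{lem:acct}
The expected revenue is $\E\,\zeta(D)$. Moreover, for every price function $p$,
\[
\sum_s\E\,p^s(R_s)\le c\cdot\E\,p(\calU)\qquad\text{and}\qquad\sum_s\E\,p^s(R_s\cap D_s)\le c\cdot\E\,p(D).
\]
\end{lem}
\begin{proof}
Whether $u$ is sold in round $s$ is determined by $\omega_{\le s}$ and the valuations. The expectation of $\zeta_u$ given these is $\zeta^s_u$. This proves the first claim. Next, given $\omega$, the request $R_s$ is independent of $D_s$. Hence
\[
\E\big[p^s_u\one\{u\in R_s\cap D_s\}\big]=\E\big[p^s_u\,x_{s,u}\one\{u\in D_s\}\big]=\E\big[p_u\,x_{s,u}\one\{u\in D_s\}\big].
\]
Summing over $s$ and $u$, and using $D_s\subseteq D$ and \eqref{eq:cap}, gives the last inequality. The middle one is the same calculation without $D_s$.
\end{proof}

\begin{lem}\label{lem:gap}
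For $0<c<1$, some price function yields expected welfare at least $\LP(c)-\LP(c^2)$.
\end{lem}
\begin{proof}
Let $(R_s)$ attain $\LP(c)$, let $p$ be a minimizer in Lemma~\ref{lem:dual} for capacity $c^2$, and post $\zeta:=c\,p$. By subadditivity,
\[
v_s(R_s\setminus D_s)\ge v_s(R_s)-v_s(R_s\cap D_s)\ge v_s(R_s)-U_s(p)-p^s(R_s\cap D_s).
\]
By \eqref{eq:util} and Lemma~\ref{lem:acct}, the expected total utility is thus at least
\[
\LP(c)-\sum_s\E\,U_s(p)-c\,\E\,p(D)-c^2\,\E\,p(\calU)=\LP(c)-\LP(c^2)-\E\,\zeta(D).
\]
Adding the revenue $\E\,\zeta(D)$ completes the proof.
\end{proof}

\begin{lem}\label{lem:base}
Some price function yields expected welfare at least $(1-cd)\LP(c)$. For XOS buyers, some price function yields at least $(1-c)\LP(c)$.
\end{lem}
\begin{proof}
Let $(R_s)$ attain $\LP(c)$. Choose nonnegative weights $w_{s,u}$, determined by $(v_s,R_s)$ and zero outside $R_s$, such that
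\[
v_s(R_s\setminus A)\ge v_s(R_s)-w_s(A)\ \text{ for all }A,\qquad\text{and}\qquad w_s(R_s)\le\alpha\,v_s(R_s).
\]
In general, $w_{s,u}=v_s(R_s)$ for $u\in R_s$ works with $\alpha=d$. For XOS buyers, an additive function attaining $v_s(R_s)$ works with $\alpha=1$.

Post $\zeta_u:=\sum_s\E[w_{s,u}\mid\omega]$. Given $\omega$, the weights $w_s$ are independent of $D_s$, so $\sum_s\E\,w_s(D_s)\le\E\,\zeta(D)$. Also, $\E\,\zeta(\calU)\le\alpha\,\LP(c)$. By \eqref{eq:util} and Lemma~\ref{lem:acct}, the expected total utility is at least $\LP(c)-\E\,\zeta(D)-c\alpha\,\LP(c)$. Now add the revenue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $W$ be the supremum of the expected welfare over price functions. Put $c_k:=2^{-2^k}$ and $k^*:=\kappa(d)-2$, so that $c_{k^*}\le1/(2d)$. By Lemmas~\ref{lem:gap} and~\ref{lem:base},
\[
\tfrac12\LP(1)\le\LP(c_0)=\sum_{k<k^*}\big(\LP(c_k)-\LP(c_k^2)\big)+\LP(c_{k^*})\le(k^*+2)\,W .
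\]
The same bound holds for the best of the $k^*+1$ price functions used here. For XOS buyers, Lemma~\ref{lem:base} with $c=1/2$ gives welfare at least $\LP(1)/4$. Both claims now follow from Theorem~\ref{thm:lp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ship}, part 1]
The stock $L\cap L'$ contains the shipments of the copied rounds, which form a uniformly random subset of the rounds. The other rounds form an identically distributed subset. So subadditivity gives $\E\,\OPT(L)\le2\,\E\,\OPT(L\cap L')$. Apply Theorem~\ref{thm:finite} with $d\le m$.
\end{proof}

\section{Subadditive Stationary Prophet Inequalities}\label{sec:spi}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:scales}. Both policies cut time into blocks of length $H$, and never sell an item left over from an earlier block. Their average reward is therefore the expected reward of one block, divided by $H$. We assume $\optoff>0$, and fix $H$ with $\E\,\OPT[0,H]\ge\frac23H\cdot\optoff$. We cut a block into \emph{slots} of length $\delta$. The notation $o(1)$ refers to $\delta\to0$ with $H$ fixed.

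\subsection{The main mechanism}

\paragraph{Locations.} Let $m_i:=\lceil1/(\mu_i\delta)\rceil$. A \emph{location} is a pair $u=(i,r)$ of a good and a slot. Its \emph{window} consists of the slots $r+1,\dots,r+m_i$ within the block. Its \emph{birth bit} is $1$ if some item of good $i$ arrives in slot $r$ and is present at the end of that slot. The first such item is \emph{stored} at $u$.

We give $u$ a Poisson clock of rate $\mu_i$, started at the end of slot $r$, whose first ring kills the stored item. The seller observes this clock while it holds the item, and simulates it otherwise. For each slot $s$ with $r<s<r+m_i$, the location has a \emph{survival bit}, equal to $1$ if the clock does not ring in slot $s$. By memorylessness, all bits are independent of each other and of the buyers.

\paragraph{The finite market.} The potential items are the locations. For each slot $s$ there is first a \emph{buyer round}, with a trivial signal. Its valuation is that of the first buyer of the slot, applied to the goods of the locations, and is zero if no buyer arrives. Its stock consists of the locations whose window contains $s$ and whose bits from earlier slots all equal $1$. Then, for each bit determined in slot $s$, there is one round with that bit as its signal and with the zero valuation. This market has demand size $n$.

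\paragraph{The mechanism.} Take the price function given by Theorem~\ref{thm:finite}. During slot $s$, offer the available items stored at locations in the stock, at the prices of that slot's buyer round. Offer no other items.

\medskip
For a set $A$ of locations, let $F(A)$ be the hindsight optimum of the finite market when each location of $A$ may be used anywhere in its window. For fixed buyers, $F$ is monotone and subadditive. Let $X$ be the set of locations all of whose bits equal $1$ in both $\omega$ and $\omega'$. Then $\OPT(L\cap L')\ge F(X)$.

Let $\calE$ be the event that the following both hold in the block.
\begin{enumerate}
\item No slot containing a buyer's arrival also contains another buyer's arrival, an item's arrival, or the end of an item's lifetime.
\item No two items of the same good $i$ arrive in slots that are congruent modulo $m_i$.
\end{enumerate}
Almost surely the block has finitely many arrivals and lifetime ends, at distinct times, and no two arrival times of good $i$ differ by a multiple of $1/\mu_i$. As $m_i\delta\to1/\mu_i$, it follows that $\Pr[\calE]=1-o(1)$. Every reward we consider is at most the number of buyers times $\max_jf_j([n])$. So the complement of $\calE$ contributes $o(1)$ to each expected reward.

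\begin{lem}\label{lem:life}
$\E\,\OPT[0,H]\le96\cdot\E F(X)+o(1)$.
\end{lem}
\begin{proof}
The set $X$ contains locations independently of each other and of the buyers. The birth bit of $u=(i,r)$ is $1$ in both copies with probability at least $(1-o(1))\lambda_i\delta/2$. Each of its at most $m_i-1$ survival bits is $1$ in both copies with probability at least $e^{-2\mu_i\delta}$. Since $\mu_i\delta(m_i-1)\le1$ and $2e^2<15$, for small $\delta$ we have
\[
q_u:=\Pr[u\in X]\ge\lambda_i\delta/15 .
\]

Say that an item of good $i$ arriving in slot $b$ \emph{visits} location $(i,b+km_i)$, for an integer $k\ge0$, if it is present at the end of slot $b+km_i$. This requires a lifetime of at least $k/\mu_i$. So the expected number of visitors of $u$ is at most $\lambda_i\delta\sum_{k\ge0}e^{-k}\le1.6\,\lambda_i\delta\le24q_u$.

On $\calE$, every item sold by the prophet is sold in a later slot than its arrival. It therefore visits a location whose window contains the slot of the sale, and we assign it that location. By the second condition of $\calE$, distinct items get distinct locations. Let $Y$ be the set of assigned locations, with $Y=\emptyset$ outside $\calE$. On $\calE$ we have $F(Y)\ge\OPT[0,H]$.

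Now condition on the buyers. Each item is assigned at most one location. So if $U\subseteq Y$, then the locations of $U$ have distinct visitors. The items, marked by their lifetimes, form a Poisson process. The expected number of ways to choose distinct visitors for $U$ is thus the product of the expected numbers of visitors. Hence $\Pr[U\subseteq Y]\le\prod_{u\in U}(24q_u)$, and Lemma~\ref{lem:spread} gives $\E F(Y)\le96\,\E F(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $\calE$, the mechanism makes exactly the sales of the finite market. By Theorem~\ref{thm:finite} and Lemma~\ref{lem:life}, its expected reward per block is at least
\[
\frac{\E F(X)}{68\,\kappa(n)}-o(1)\ \ge\ \frac{\E\,\OPT[0,H]}{6528\,\kappa(n)}-o(1).
\]
For small enough $\delta$, it is therefore $1/(10^4\kappa(n))$-competitive.
\end{proof}

\subsection{Few time scales}

\begin{proof}[Proof of Theorem~\ref{thm:scales}]
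By subadditivity, restricting the prophet to the goods of one of the intervals retains at least $\optoff/K$. So assume that all rates lie in $[\mu/2,\mu]$. Take $H$ to be a large multiple of $1/\mu$. Group the slots into \emph{periods} of $m$ slots, where $m\delta=1/\mu$. Redefine the window of $(i,r)$ to be the period after the one containing slot $r$. Define $F$ with these windows, and $\calE$ with $m_i=m$.

Let $X$ contain $(i,r)$ if some item of good $i$ that arrived in slot $r$ is present when this window opens. These events are independent, each with probability at least $\lambda_i\delta/3$ for small $\delta$.

When a period opens, the seller knows the corresponding part of $X$. It simulates the policy of Theorem~\ref{thm:classic} on these items as if none could perish, and delivers the allocated items that are still present. Each of them is present independently with probability at least $1/e>1/3$. By subadditivity, a uniformly random third of a bundle retains a third of its value in expectation. So the expected reward per block is at least $\E F(X)/15$.

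Ignore the prophet's sales in the first period, whose expected value is bounded independently of $H$. Suppose an item of good $i$ arrives in slot $b$ and is sold $k\ge0$ periods after the period of its arrival. Assign it the location $(i,b+(k-1)m)$, whose window contains the sale. The expected number of items that live long enough to be assigned a given location is at most
\[
\lambda_i\delta\Big(1+\sum_{k\ge1}e^{-(k-1)/2}\Big)\le4\lambda_i\delta .
\]
As in Lemma~\ref{lem:life}, we apply Lemma~\ref{lem:spread}, now with $\alpha=12$. It bounds the expected value of these sales by $48\,\E F(X)+o(1)$.
\end{proof}

\section{No Constant Ratio for Shipment Markets}\label{sec:lb}

In this section we prove the second part of Theorem~\ref{thm:ship}.

\begin{thm}\label{thm:lb}
For every integer $k\ge2$, there is a shipment market with subadditive buyers in which no online policy is $\frac{10}{k+1}$-competitive.
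\end{thm}

\subsection{The market}

Let $J:=4k^2+2$, $h:=(J+1)2^k$ and $\eps_0:=2^{-h}/(k(k+1))$. For $\ell=1,\dots,h$, define
\[
N_\ell:=\lceil4/\eps_{\ell-1}\rceil,\qquad\eps_\ell:=\frac{\eps_{\ell-1}^2}{32k^2N_1\cdots N_\ell},
\]
and let $Q:=\lceil16k^4/\eps_h\rceil$. Consider the tree of depth $h$ in which each node of depth $\ell-1$ has $N_\ell$ children. It has $M:=N_1\cdots N_h$ leaves. The rounds are the non-root nodes, in depth-first preorder. A leaf \emph{precedes} a node if its round is earlier. Each node counts as its own ancestor.

\paragraph{Shipments.} A \emph{coordinate} is a pair $(t,z)$ of a leaf and a vector $z\in[Q]^h$. Let $\Psi$ be the set of all functions from coordinates to $[M]$. Node $x$ draws a uniform \emph{label} $a(x)\in[Q]$, and its shipment is $\{(x,a(x),\varphi):\varphi\in\Psi\}$.

\paragraph{Buyers.} Internal nodes have the zero valuation. The buyer at leaf $t$ has a uniform type $\tau\in[M]$. For $z\in[Q]^h$, let
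\[
B(t,\tau,z):=\big\{(x,z_\ell,\varphi)\ :\ 1\le\ell\le h,\ \ x\text{ is the ancestor of $t$ at depth }\ell,\ \ \varphi(t,z)=\tau\big\}.
\]
Let $g=(g_{t,\tau,z})$ be any family of monotone subadditive functions with values in $[0,1]$ that vanish on $\emptyset$. The buyer's valuation is
\[
v(S):=\max_z\ g_{t,\tau,z}\big(S\cap B(t,\tau,z)\big),
\]
which is monotone and subadditive. We show that some $g$ satisfies Theorem~\ref{thm:lb}.

\medskip
Let $V(g):=\sum_t\E\,g_{t,\tau,z}(B(t,\tau,z))$, where $\tau$ and $z$ are uniform. Fix all labels, and assign each buyer the bundle whose $z$ lists the labels of its ancestors. Over the random types, each buyer requests each item with probability at most $1/M$. A buyer values only items that have already arrived. So Theorem~\ref{thm:classic} shows that the prophet earns at least $V(g)/5$.

Assume, for a contradiction, that for every $g$ some online policy earns at least $\frac2{k+1}V(g)$.

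\subsection{From a good policy to covers}

We may assume that at each leaf a policy \emph{announces} some $z$, sells a set $S\subseteq B(t,\tau,z)$, and earns $g_{t,\tau,z}(S)$. There are finitely many deterministic policies of this kind. Their rewards and $V$ are linear in $g$, which ranges over a compact convex set. By the minimax theorem, one mixture of these policies earns at least $\frac2{k+1}V(g)$ for all $g$ at once. Fix this mixture.

A \emph{run} $w$ consists of a deterministic policy from the mixture, together with all labels and types. Write $P(w)>0$ for its probability and $a_w$ for its labels. A \emph{$t$-cover} is a set of at most $k$ runs with the same type $\tau$ and announcement $z$ at leaf $t$, whose sales at $t$ together cover $B(t,\tau,z)$.

\begin{lem}\label{lem:cover}
For each leaf $t$, there are weights $\nu_t(e)\ge0$ on the $t$-covers, of total at least $\frac1{k(k+1)}$, with
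\begin{equation}\label{eq:pack}
\sum_{e\ni w}\nu_t(e)\le P(w)\qquad\text{for every run }w .
\end{equation}
\end{lem}
\begin{proof}
Maximize the total weight $|\nu_t|$ subject to \eqref{eq:pack}, and call a run \emph{tight} if equality holds for it. Every $t$-cover contains a tight run, and the tight runs have total probability at most $k|\nu_t|$.

We use set-cover valuations, as in~\cite{Feige,KMRS}. Consider the runs that are not tight and have $(\tau,z)$ at $t$. Let $n_{\tau,z}(S)$ be the least number of them whose sales at $t$ cover $S$, or $\infty$ if they do not cover $S$. Put $g_{t,\tau,z}:=\min\{1,\,n_{\tau,z}/(k+1)\}$, and let $g$ vanish at all other leaves. These functions are monotone and subadditive. They equal $1$ on the full bundles, so $V(g)=1$. The policy earns at most $1/(k+1)$ in a run that is not tight, and at most $1$ in a tight run. So $\frac2{k+1}\le\frac1{k+1}+k|\nu_t|$.
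\end{proof}

Consider a $t$-cover $e$ with announcement $z$. Let $e_\ell\subseteq e$ consist of the runs in which the ancestor of $t$ at depth $\ell$ has label $z_\ell$. Only these runs can sell the bundle's items of depth $\ell$, so they cover those items. Since $h=(J+1)2^k$, some $J+1$ depths share the same set $e_\ell$.

There are at most $2^h$ sets of depths. So we can fix depths $\ell_0<\ell_1<\dots<\ell_J$ such that the covers with $e_{\ell_0}=\dots=e_{\ell_J}$ have total weight at least $\eps_0$, on average over $t$. Discard all other covers. Shrink each remaining cover to the set $e_{\ell_0}$, keeping its weight, and call the result an \emph{edge} at $t$. Inequality \eqref{eq:pack} still holds.

From now on, $x_0,\dots,x_J$ denote the ancestors of the leaf under discussion at depths $\ell_0,\dots,\ell_J$. In every run of an edge, the label of $x_r$ equals the announced $z_{\ell_r}$, for all $r$.

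\subsection{A potential that grows too large}

Let $\Phi$ be a uniformly random function in $\Psi$, independent of the run. Given a run $w$ and a leaf $t$, the \emph{tracked item} is $(x_0,a_w(x_0),\Phi)$. For $1\le r<J$, define a set of coordinates
\[
C_r:=\big\{(t',z):\ t'\text{ is below }x_r\text{ and precedes }x_{r+1},\ \ z_{\ell_r}=a_w(x_r)\big\}.
\]
For $1\le r\le J$, let $\calF_r$ be generated by the values of $\Phi$ on $C_1\cup\dots\cup C_{r-1}$. All leaves appearing in these coordinates precede $x_r$. With probabilities taken over $\Phi$, let
\[
D_r(w,t):=\Pr\big[\text{in $w$, the tracked item is sold at a leaf preceding }x_r\ \big|\ \calF_r\big].
\]
Both $\calF_r$ and $D_r$ depend on $t$ only through $x_r$. The runs of an edge have the same tracked item and the same $\calF_r$.

Given $\Phi$, call an edge $e$ at $t$ \emph{$r$-heavy} if $\sum_{w\in e}D_r(w,t)\ge(r-1)/(4k)$. The \emph{mass} of the edges having some property is
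\[
\frac1M\sum_t\sum_e\nu_t(e)\cdot\Pr_\Phi[e\text{ has the property}].
\]
Let $\rho_r$ be the mass of the $r$-heavy edges. Every edge is $1$-heavy, so $\rho_1\ge\eps_0\ge\eps_{\ell_0}$. No edge is $J$-heavy, because $(J-1)/(4k)>k$. We will reach a contradiction by showing that $\rho_J>0$.

We split $D_{r+1}=D_r+E_r+\Delta_r$, where
\begin{align*}
E_r(w,t)&:=\Pr[\text{it is sold at a leaf preceding }x_r\mid\calF_{r+1}]-D_r(w,t),\\
\Delta_r(w,t)&:=\Pr[\text{it is sold at a leaf below $x_r$ that precedes }x_{r+1}\mid\calF_{r+1}]\ \ge\ 0 .
\end{align*}
The next lemma is the only place where we use that future shipments are unknown.

\begin{lem}\label{lem:stable}
The edges containing a run with $E_r<-1/(4k^2)$ have mass at most $16k^4/Q$.
\end{lem}
\begin{proof}
Fix $t$, the deterministic policy, and all labels and types from rounds before $x_r$. This fixes $\calF_r$. It also fixes the indicator $\sigma(\Phi)$ that the tracked item is sold before $x_r$. The label of $x_r$ is still uniform.

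The $Q$ possible labels give $Q$ disjoint sets $C_r$, all disjoint from $C_1\cup\dots\cup C_{r-1}$. The corresponding $Q$ versions of $E_r$ are therefore projections of $\sigma$ onto mutually orthogonal subspaces of $L^2(\Psi)$. Their second moments sum to at most $1$. Hence $\E\,E_r^2\le1/Q$, over a random run and $\Phi$. Chebyshev's inequality and \eqref{eq:pack} finish the proof.
\end{proof}

\begin{lem}\label{lem:step}
For $1\le r<J$, if $\rho_r\ge\eps_{\ell_{r-1}}$ then $\rho_{r+1}\ge\eps_{\ell_r}$.
\end{lem}
\begin{proof}
Put $\rho:=\eps_{\ell_r-1}$, so that $\rho\le\rho_r$ and $N_{\ell_r+1}\ge4/\rho$. Let $M_r:=M/(N_1\cdots N_{\ell_r})$ be the number of leaves below a node of depth $\ell_r$. The leaves below a node of depth $\ell_{r+1}$ form a \emph{group}, which has size at most $\rho M_r/4$. Define
\[
y(w,t):=\frac1{P(w)}\sum_{r\text{-heavy }e\ni w}\nu_t(e)\ \in\ [0,1].
\]
For a fixed run $w$ and node $x_r$, the values $y(w,t)$ at all leaves below $x_r$ are determined by $\calF_r$.

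\emph{Step 1: most heavy edges are followed by many others.}
Call $t$ \emph{late} for $w$ if $y(w,\cdot)$ sums to less than $\rho M_r/4$ over the later groups below $x_r$. The late leaves below $x_r$ form a final segment of groups. The first of these groups contributes at most $\rho M_r/4$ to the sum of $y(w,\cdot)$, and so do the others together. The $r$-heavy edges whose leaf is late for one of their runs thus have mass at most $\rho/2$. Call the remaining $r$-heavy edges \emph{early}. They have mass at least $\rho/2$.

\emph{Step 2: every early edge has a run that is likely to sell.}
Let $A_t$ be the event $\Phi(t,z)=\tau$, where $(\tau,z)$ is the type and announcement of $w$ at $t$. It has probability $1/M$ given $\calF_r$, and the tracked item can be sold at $t$ only if $A_t$ occurs. Let $G=G(w,x_r)$ be the set of leaves $t$ below $x_r$ such that $t$ is not late for $w$, the announcement satisfies $z_{\ell_r}=a_w(x_r)$, and
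\[
\Pr[\text{in $w$, the tracked item is sold at }t\mid\calF_r,A_t]\ge1/k .
\]
The set $G$ is determined by $w$, $x_r$ and $\calF_r$. Whenever $A_t$ occurs, some run of each edge at $t$ sells the tracked item at $t$, where $A_t$ is taken for that edge's common $(\tau,z)$. So every early edge at $t$ has a run with $t\in G$. By \eqref{eq:pack},
\begin{equation}\label{eq:G}
\frac1M\,\E_{w,\Phi}\sum_{x_r}|G(w,x_r)|\ge\rho/2 .
\end{equation}

\emph{Step 3: these sales raise the potential of later edges.}
Fix $w$ and $x_r$, condition on $\calF_r$, and suppose that $G\ne\emptyset$. Let $t'$ be a leaf below $x_r$ whose group comes after every leaf of $G$. The event $A:=\bigcup_{t\in G}A_t$ is determined by the $\calF_{r+1}$ of $t'$, and has probability at most $|G|/M$. An item is sold at most once, so $\E[\Delta_r(w,t')\one_A]\ge|G|/(kM)$. As $\Delta_r\le1$, we obtain
\[
\Pr\Big[\Delta_r(w,t')\ge\frac1{2k}\ \Big|\ \calF_r\Big]\ \ge\ \frac{|G|}{kM}-\frac1{2k}\cdot\frac{|G|}M\ =\ \frac{|G|}{2kM}.
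\]
The last leaf of $G$ is not late, so the values $y(w,t')$ of these leaves sum to at least $\rho M_r/4$.

Let $b$ be the mass of the $r$-heavy edges that contain a run with $\Delta_r\ge1/(2k)$. An edge has at most $k$ runs. So by \eqref{eq:G},
\[
kb\ \ge\ \frac1M\,\E_{w,\Phi}\sum_{t'}y(w,t')\,\one\Big\{\Delta_r(w,t')\ge\frac1{2k}\Big\}
\ \ge\ \frac1M\,\E_{w,\Phi}\sum_{x_r}\frac{\rho M_r}4\cdot\frac{|G|}{2kM}\ \ge\ \frac{\rho^2M_r}{16kM}.
\]
By the definition of $\eps_{\ell_r}$, this says that $b\ge2\eps_{\ell_r}$.

Suppose an edge counted in $b$ has $E_r\ge-1/(4k^2)$ in all its runs. Then $\sum_{w\in e}D_{r+1}$ exceeds $\sum_{w\in e}D_r$ by at least $\frac1{2k}-\frac k{4k^2}=\frac1{4k}$, so the edge is $(r+1)$-heavy. By Lemma~\ref{lem:stable}, $\rho_{r+1}\ge2\eps_{\ell_r}-16k^4/Q\ge\eps_{\ell_r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Induction with Lemma~\ref{lem:step} gives $\rho_J\ge\eps_{\ell_{J-1}}>0$, although no edge is $J$-heavy. So our assumption was false: for some $g$, every online policy earns less than $\frac2{k+1}V(g)$. The prophet earns at least $V(g)/5$.
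\end{proof}

\section{Conclusion and Open Questions}

We showed that item prices handle all subadditive buyers in stationary markets with a doubly logarithmic loss. We also showed that some super-constant loss is unavoidable once supply may arrive in shipments. Several questions remain.

\paragraph{A Constant for Independent Goods.} Does SPI with subadditive buyers admit a constant ratio for arbitrary perishing rates? By Theorem~\ref{thm:scales}, a counterexample needs unboundedly many time scales. By Theorem~\ref{thm:lb}, a proof must use more than the independence of the supply over time. Our hard instance makes many buyers depend on the label of one shipment, and we do not know how to force this with independently arriving goods.

\paragraph{Tight Bounds for Shipments.} Our construction has $M,Q\le2^{2^{O(h)}}$ and $h=2^{O(k)}$. With $m$ potential items, it therefore forces a loss of $\Omega(\log\log\log\log m)$. Is the true loss $\Theta(\log\log m)$?

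\paragraph{Efficient Computation.} Can prices with the guarantee of Theorem~\ref{thm:main} be computed with polynomially many demand queries?

\appendix
\section{Deferred Proof of Lemma~\ref{lem:spread}}\label{app:spread}

The argument is due to Li~\cite{Li}. Split $Y$ into $\alpha$ parts by placing each element in a uniformly random part. Each part satisfies the hypothesis with $\alpha=1$. By subadditivity, it suffices to treat that case.

Fix $x\ge0$. Let $f$ be the indicator of $\{A:F(A)\le x\}$, and let $a:=\E f(X)$. Define
\[
\chi_u(A):=\frac{\one\{u\in A\}-q_u}{\sqrt{q_u(1-q_u)}},\qquad c_u:=\frac{1-q_u}{q_u},\qquad\hat f(U):=\E\Big[f(X)\prod_{u\in U}\chi_u(X)\Big].
\]
Then $\hat f(\emptyset)=a$, and Parseval's identity gives $\sum_{U\ne\emptyset}\hat f(U)^2=a(1-a)$.

Let $X'$ be an independent copy of $X$, and let $S$ be a set with $F(S)>2x$. If $f(X)=f(X')=1$, then some $u\in S$ lies in neither $X$ nor $X'$. For this $u$ we have $c_u\chi_u(X)\chi_u(X')=1$. Hence
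\[
0=\E\Big[f(X)f(X')\prod_{u\in S}\big(1-c_u\chi_u(X)\chi_u(X')\big)\Big]=\sum_{U\subseteq S}(-1)^{|U|}\hat f(U)^2\prod_{u\in U}c_u ,
\]
and so $a^2\le\sum_{\emptyset\ne U\subseteq S}\hat f(U)^2\prod_{u\in U}c_u$. Apply this with $S=Y$ and take expectations. Since $c_uq_u\le1$, we get $a^2\Pr[F(Y)>2x]\le a(1-a)$.

If $a\ge1/2$, this gives $\Pr[F(Y)>2x]\le2(1-a)$. If $a<1/2$, the same bound is trivial. Thus $\Pr[F(Y)>2x]\le2\Pr[F(X)>x]$ for all $x\ge0$. Integrating over $x$ yields $\E F(Y)\le4\,\E F(X)$.\qed

\end{document}
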